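\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}[2]{$(#1,#2)$:~}

\begin{document}

\title{Proof of the Discriminant Conjectures of Umbral Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan, Griffin and Ono proved that the umbral moonshine modules exist. Cheng, Duncan and Harvey conjectured more: a homogeneous subspace should be twice a representation, except at certain discriminants $-n\lambda^2$, where representations with character field $\Q(\sqrt{-n})$ must appear. Partial results were known for the Mathieu group $M_{24}$. We determine the parity of every multiplicity in all 23 modules, and so prove these conjectures in full.
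\end{abstract}

\section{Introduction and Statement of Results}

{\it Mathieu moonshine} began when Eguchi, Ooguri and Tachikawa \cite{EOT} recognized degrees of irreducible characters of $M_{24}$ in the mock modular form
\[
2q^{-1/8}\left(-1+45q+231q^2+770q^3+2277q^4+\cdots\right).
\]
Two further features of this series are striking. The first is the factor $2$. The second is that the characters of degrees $45$, $231$ and $770$ generate the fields $\Q(\sqrt{-7})$, $\Q(\sqrt{-15})$ and $\Q(\sqrt{-23})$, and occur at the exponents $7/8$, $15/8$ and $23/8$.

Cheng, Duncan and Harvey \cite{UM,MUM,CDH} placed this series in a family indexed by the 23 Niemeier root systems $X$. Each $X$ has a Coxeter number $m$, a label $\ell$ called its lambency, and a finite group $G=G^X$. To each $g\in G$ they attach a vector-valued mock modular form $H_g=(H_{g,r})_{r \bmod 2m}$ of weight $\frac12$. We write
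\[
H_{g,r}(\tau)=\sum_{\substack{D\le 1\\ D\equiv r^2\ (4m)}}K_{r,D}(g)\,q^{-D/4m},\qquad q:=e^{2\pi i\tau},
\]
so that each $K_{r,D}$ is a class function on $G$. The independent components are indexed by a set $I^X$. It is $\{1,\dots,m-1\}$ if $X$ has a component of type A, it is $\{1,4,5\}$ for $E_6^4$ and $\{1,7\}$ for $E_8^3$, and it is $\{1,3,\dots,m/2\}$ otherwise.

The main theorem of Duncan, Griffin and Ono \cite{DGO}, due to Gannon \cite{Gannon} for $M_{24}$, is that $K_{r,D}$ is the character of a $G$-module whenever $r\in I^X$ and $D\le0$. We identify modules with their characters, and we label conjugacy classes and irreducible characters $\chi_j$ as in Appendix A of \cite{DGO}.

That theorem does not account for the two features above, which recur throughout umbral moonshine. Cheng, Duncan and Harvey attach to each $X$ a finite set of integers $n$. It is non-empty in the ten cases shown in Table \ref{tab:P}.\footnote{For $\ell=3$ they also list $n=5$, which gives the same discriminants and the same field as $n=20$.} An irreducible character has {\it type $n$} if its values generate $\Q(\sqrt{-n})$, and a module is a {\it doublet} if it is the sum of two copies of one module. They made the following prediction (see Conjectures 5.11 and 5.12 of \cite{UM}, \S6.4 of \cite{MUM}, and \S2.1 of \cite{CDH}).

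\begin{conjecture}[Discriminant Conjectures]
Let $r\in I^X$, and let $D<0$ satisfy $D\equiv r^2\pmod{4m}$.
\begin{enumerate}
\item[(1)] If $D=-n\lambda^2$, with $\lambda\in\Z$ and $n$ attached to $X$, then $K_{r,D}$ contains a dual pair of irreducible modules of type $n$.
\item[(2)] The module $K_{r,D}$ is a doublet if and only if $D$ is not of this form.
\end{enumerate}
\end{conjecture}

For $M_{24}$, Gannon \cite{Gannon} showed that the real irreducible characters occur with even multiplicity. Creutzig, H\"ohn and Miezaki \cite{CHM} then found the parity of every trace and deduced (1). As Gannon notes, their result stops a little short of (2). We know of no earlier proof of (2) for $M_{24}$, or of the conjectures for the other root systems in general.

We determine all the multiplicities modulo $2$. Put
\[
\pi_j:=\chi_j+\chi_{j+1},\qquad \delta_j:=\chi_j-\chi_{j+1}.
\]
Whenever we use this notation, $\chi_{j+1}$ is the complex conjugate of $\chi_j$. For $r\in I^X$ and $D=-n\lambda^2\equiv r^2\pmod{4m}$, define $P_{r,D}$ by Table \ref{tab:P}. For all other $D<0$, and for the thirteen root systems not in the table, put $P_{r,D}:=0$.

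\begin{table}[ht]
\centering
\caption{The characters $P_{r,D}$ for $D=-n\lambda^2$}\label{tab:P}
\smallskip
\begin{tabular}{llrl}
\toprule
$\ell$&$X$&$n$&$P_{r,D}$\\
\midrule
$2$&$A_1^{24}$&$7$&$\pi_3$ if $3\nmid\lambda$;\quad $\pi_{12}+\pi_{15}$ if $3\mid\lambda$\\
&&$15$&$\pi_5$\\
&&$23$&$\pi_{10}$\\
$3$&$A_2^{12}$&$8$&$\pi_{16}$ if $\lambda$ is odd;\quad $\pi_{22}$ if $\lambda$ is even\\
&&$11$&$\pi_{4}$ if $\lambda$ is odd;\quad $\pi_{25}$ if $\lambda$ is even\\
&&$20$&$\pi_{20}$\\
$4$&$A_3^8$&$3$&$\pi_{13}$\\
&&$7$&$\pi_{2}$ if $\lambda$ is odd;\quad $\pi_{15}$ if $\lambda$ is even\\
$5$&$A_4^6$&$4$&$\pi_8,\ \ \pi_{12},\ \ \pi_{10}+\pi_{12},\ \ \pi_8+\pi_{10}$ \ as $\gcd(\lambda,6)=1,2,3,6$\\
$6$&$A_5^4D_4$&$8$&$\pi_6$\\
$6+3$&$D_4^6$&$15$&$\pi_{12}$\\
$7$&$A_6^4$&$3$&$\pi_{2}$ if $\lambda$ is odd;\quad $\pi_{6}$ if $\lambda$ is even\\
$10$&$A_9^2D_6$&$4$&$\pi_3$\\
$12+4$&$E_6^4$&$8$&$\pi_6$\\
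$13$&$A_{12}^2$&$4$&$\pi_3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{main}
Let $X$ be any Niemeier root system, let $r\in I^X$, and let $D<0$ satisfy $D\equiv r^2\pmod{4m}$. Then there is a $G^X$-module $L_{r,D}$ such that
\[
K_{r,D}\simeq L_{r,D}\oplus L_{r,D}\oplus P_{r,D}.
\]
\end{theorem}

\begin{theorem}\label{conj}
The Discriminant Conjectures hold for all 23 Niemeier root systems. Moreover, for $r\in I^X$ and $D<0$, each $K_{r,D}$ is the direct sum of a module and its dual.
\end{theorem}

\noindent{\it Two remarks.}

\smallskip\noindent
1) The hypothesis $D<0$ is necessary. A component with $D=0$ occurs for $(\ell,r)=(9,6)$, $(16,8)$, $(18,12)$, $(25,10)$ and $(25,20)$, and each of these is one-dimensional.

\smallskip\noindent
2) Our proof takes the existence theorem of \cite{DGO} as input. The only numerical data it needs are the short list of decompositions in Appendix \ref{data} and four coefficients for $M_{24}$.

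\begin{example}
For $X=A_2^{12}$ the group is $2.M_{12}$, and $H_{1A,2}=20q^{8/12}+88q^{20/12}+220q^{32/12}+\cdots$. The first three modules are $\pi_{16}$, $\pi_{20}$ and $\pi_{22}$. By Theorem \ref{main}, the character $\chi_{22}$ of degree $110$ has odd multiplicity exactly when $-D=32,128,512,800,\dots$, that is, when $-D=32k^2$ with $3\nmid k$.
\end{example}

The proof also shows where the quadratic fields come from. The forms $H_g$ are the finite parts of meromorphic Jacobi forms of weight one which are odd in the elliptic variable. Modulo $2$ the poles disappear, and so does the distinction between odd and even. The reductions turn out to be Jacobi theta series of binary quadratic forms of discriminant $-n$, up to terms with $D=0$.

To prove this we follow Gannon in combining Brauer's theorem with a bound of Sturm type. The bound we need, Proposition \ref{sturm}, applies to vector-valued mock modular forms at the prime $2$, which divides the level of the Weil representation. It is small because its proof averages over torsion points of large prime order. Restriction to torsion points was used for Sturm bounds on holomorphic Jacobi forms by Richter and Westerholt-Raum \cite{RR}, and the quantity we average is a modulo $2$ version of the order function of Gritsenko, Skoruppa and Zagier \cite{GSZ}.

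We do not give a natural construction of the modules, and the question about this raised in \cite{DGO} remains open. Theorem \ref{conj} shows that the modules carry invariant symplectic forms, which suggests a sharper version of it.

\begin{question}
Is there a natural construction of the umbral moonshine modules in which a symplectic form, and the characters $P_{r,D}$, are visible?
\end{question}

In \S\ref{sec:jac} we set up the Jacobi forms and prove the Sturm bound. In \S\ref{sec:proof} we prove Theorems \ref{main} and \ref{conj}. The appendix contains the data.

\section{Meromorphic Jacobi forms and mock modular forms}\label{sec:jac}

Put $e(x):=e^{2\pi ix}$ and $y:=e(z)$. Fix $m$, and let
\[
\theta_r:=\sum_{k\equiv r\ (2m)}q^{k^2/4m}y^k,\qquad S_{m,r}:=\sum_{k\equiv r\ (2m)}kq^{k^2/4m}.
\]
We write $\psi|\gamma$ for the action of $\gamma\in\SL_2(\Z)$ in weight $1$ and index $m$ (see \cite{EZ}). We fix a prime $\p$ above $2$ in the ring of all algebraic integers, and write $R(G)$ for the ring of virtual characters of $G$.

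\subsection{Main properties}

For a matrix $\Omega=(\Omega_{r,s})$ indexed by $\Z/2m\Z$, define
\begin{equation}\label{mu}
\mu_\Omega:=\sum_{r\bmod 2m}\Omega_{r,0}\,\theta_r+2\sum_{j\in\Z}\sum_{s=1}^{2m}\Omega_{s+j,s}\frac{q^{(j^2+2js)/4m}y^{s+j}}{1-q^jy^{2m}}.
\end{equation}
Its poles lie at points of order dividing $2m$. If $\xi:=\Im(z)/\Im(\tau)$ and $2m\xi\notin\Z$, then
\begin{equation}\label{mu2}
\mu_\Omega=\sum_{r,s\in\Z}\Omega_{r,s}\bigl(\sgn(r-s+2m\xi)+\sgn(s)\bigr)q^{(r^2-s^2)/4m}y^r.
\end{equation}
For the identity matrix $I$ we obtain $-\mu_{m,0}$, where $\mu_{m,0}$ is the Appell--Lerch sum of \cite{DGO}. Zwegers \cite[Ch.~3]{Zwegers} (see also \cite[\S8]{DMZ}) proved that $\widehat\mu_I:=\mu_I+\sum_sR_s\theta_s$ is invariant under $\SL_2(\Z)$. Here $R_s(\tau)$ is a fixed multiple of the nonholomorphic Eichler integral of $S_{m,s}$. It satisfies $R_{-s}=-R_s$ and tends to $0$ as $\Im(\tau)\to\infty$. Put
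\[
\widehat\mu_\Omega:=\mu_\Omega+\sum_{r,s\bmod 2m}\Omega_{r,s}R_s\theta_r.
\]
We regard $\Omega$ as the operator $\theta_s\mapsto\sum_r\Omega_{r,s}\theta_r$, and write $\Omega^\gamma$ for its conjugate under the action of $\gamma$ on the span of the $\theta_r$.

\begin{lemma}\label{equiv}
We have $\widehat\mu_\Omega|\gamma=\widehat\mu_{\Omega^\gamma}$ for all $\gamma\in\SL_2(\Z)$.
\end{lemma}

\begin{proof}
For $a,b\in\Z$ consider the operator $f\mapsto q^{a^2/4m}y^af\bigl(\tau,z+\frac{a\tau+b}{2m}\bigr)$. It acts on the $\theta_r$ by the matrix $\Omega_{r,s}=e(sb/2m)\delta_{r,s+a}$, and by (\ref{mu2}) it takes $\widehat\mu_I$ to $\widehat\mu_\Omega$. Conjugation by $\gamma$ permutes these operators up to scalars which do not depend on $f$ \cite[Theorem 1.4]{EZ}. The lemma therefore holds for these matrices, and they span all matrices.
\end{proof}

Say that $\Omega$ has level $N$ if $\Omega^\gamma=\Omega$ for all $\gamma\in\Gamma_0(N)$. For $d\mid m$, the Eichler--Zagier matrix $\Omega(d)$ has level $1$. Its $(r,s)$ entry is $1$ if $r\equiv-s\pmod{2d}$ and $r\equiv s\pmod{2m/d}$, and is $0$ otherwise.

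Let $\Pi_k$ be the projection onto the $\theta_r$ with $k\mid r$. It is the average of the translations $z\mapsto z+j/k$. It follows that $\Pi_2$ has level $2$ for even $m$ and level $4$ for odd $m$, and that $\Pi_3$ has level $3$ for $m=6$.

We call a function $\psi=\mu_\Omega+\sum_{r\bmod 2m}h_r(\tau)\theta_r$ {\it admissible of level $N$} if the following hold.
\begin{enumerate}
\item[(a)] We have $\psi|\gamma=\varepsilon(\gamma)\psi$ for $\gamma\in\Gamma_0(N)$, where $\varepsilon$ is a character of $2$-power order.
\item[(b)] For every $\gamma\in\SL_2(\Z)$ we have $\psi|\gamma=\mu_{\Omega'}+\sum_rh'_r\theta_r$ for some matrix $\Omega'$ and some holomorphic functions $h'_r=O(q^{-1/4m})$.
\item[(c)] We have $h_r=\sum_{D\equiv r^2\,(4m)}c(D,r)q^{-D/4m}$, and $\Omega_{r,s}=0$ unless $r^2\equiv s^2\pmod{4m}$. The $c(D,r)$ and $\Omega_{r,s}$ are integers of a number field.
\end{enumerate}
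We put $C(D,r):=c(D,r)$ for $D\ne0$, and $C(0,r):=c(0,r)+\Omega_{r,0}$. By (\ref{mu}),
\begin{equation}\label{red}
\psi\equiv\sum_{D,r}C(D,r)\,q^{(r^2-D)/4m}y^r\pmod 2.
\end{equation}
We call the $C(D,r)$ the {\it reduced coefficients} of $\psi$. We need three families of admissible functions.

\medskip\noindent{\it Theta series.} If $n>0$ and $b^2\equiv-n\pmod{4m}$, put
\[
\Theta_{n,b}:=\sum_{\lambda\in\Z}q^{n\lambda^2/4m}\,\theta_{b\lambda}.
\]
This is the Jacobi theta series of the binary form $[m,b,(b^2+n)/4m]$ of discriminant $-n$. It is a holomorphic Jacobi form on $\Gamma_0(n)$ with character $\left(\frac{-n}{\cdot}\right)$, so it is admissible of level $n$. Its $D=0$ part is $\theta_0$. For $D<0$, its coefficient $C(D,r)$ is odd exactly when $m\nmid r$, $D=-n\lambda^2$ and $r\equiv\pm b\lambda\pmod{2m}$. We write $\Theta^{0}_{n,b}$ and $\Theta^1_{n,b}$ for the parts with $r$ even and $r$ odd.

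\medskip\noindent{\it Appell--Lerch sums without shadow.} If $m=nk^2$, put $\Psi_{n,k}:=-\mu_{1,0}(n\tau,nkz)$. It equals $\mu_\Omega$, where $\Omega_{r,s}=1$ if $nk\mid s$ and $r\equiv s\pmod{2nk}$, and $\Omega_{r,s}=0$ otherwise. Since $\Omega_{r,s}=\Omega_{r,-s}$, we have $\widehat\mu_\Omega=\mu_\Omega$. The function $\mu_{1,0}$ is a meromorphic Jacobi form for $\SL_2(\Z)$, so $\Psi_{n,k}$ is admissible of level $n$. Modulo $2$ it is the sum of the $\theta_r$ with $2nk\mid r$.

\medskip\noindent{\it Umbral forms.} Let $N_g:=n_gh_g$, with $n_g|h_g$ as in \cite[\S A.3]{DGO}. We use the following standard properties of $H_g$ (see \cite[\S2.2 and \S B.2]{DGO} and \cite[\S2.2]{CDH}).
\begin{itemize}
\item Its shadow is $S_{g,r}=\sum_s(\Omega_g)_{r,s}S_{m,s}$, for the matrix $\Omega_g$ defined below. Its completion is $\widehat H_{g,r}=H_{g,r}-\sum_s(\Omega_g)_{r,s}R_s$.
\item The function $\sum_r\widehat H_{g,r}\theta_r$ is invariant under $\Gamma_0(N_g)$.
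\item Every $\SL_2(\Z)$-translate of $\widehat H_g$ is $O(q^{-1/4m})$.
\end{itemize}
The matrix $\Omega_g$ is the sum of one contribution from each type of simple component of $X$. The contributions are as follows, where $\bar\chi$, $\chi$ and $\check\chi$ are the twisted Euler characters of that type evaluated at $g$, and $\chi:=\bar\chi$ if no $\chi$ is listed in \cite[\S A.3]{DGO}. We abbreviate $J:=\bar\chi I+(\chi-\bar\chi)\Pi_2$.
\[
\begin{array}{lll}
\toprule
\text{type}&\text{contribution to }\Omega_g&\text{to }\sum_r(\Omega_g)_{r,0}\theta_r \bmod 2\\
\midrule
A&J&\chi\theta_0\\
D,\ 4\mid m&(I+\Omega(\tfrac m2))J&\chi\theta_m\\
D,\ 4\nmid m,\ m>6&\bar\chi(I+\Omega(\tfrac m2))+(\chi-\bar\chi)\Omega(\tfrac m2)(I-\Pi_2)&0\\
D,\ m=6&\text{the same, plus }(\check\chi-\bar\chi-\chi)\Pi_3&(\check\chi-\bar\chi-\chi)\theta_0\\
E_6&(I+\Omega(4)+\Omega(6))J&\chi(\theta_0+\theta_{12})\\
E_7&\bar\chi(I+\Omega(6)+\Omega(9))&\bar\chi(\theta_0+\theta_{12}+\theta_{24})\\
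E_8&\bar\chi(I+\Omega(6)+\Omega(10)+\Omega(15))&0\\
\bottomrule
\end{array}
\]
These matrices reproduce the shadows listed in \cite[\S B.2]{DGO}, and their entries lie in $R(G)$. By the tables of \cite[\S A.3]{DGO}, the projections $\Pi_2$ and $\Pi_3$ occur with non-zero coefficient only when their levels divide $N_g$. Hence $\Omega_g$ has level $N_g$, and Lemma \ref{equiv} shows that
\[
\psi_g:=\mu_{\Omega_g}+\sum_rH_{g,r}\theta_r=\widehat\mu_{\Omega_g}+\sum_r\widehat H_{g,r}\theta_r
\]
satisfies (a) with $N=N_g$ and $\varepsilon=1$, and also (b).

For $r\notin I^X$, the function $g\mapsto H_{g,r}$ is zero, or is obtained from a component indexed by $I^X$ on multiplying by a sign and a character of degree one. We extend $P_{r,D}$ to all $r$ by the same rule. By \cite{DGO}, every $K_{r,D}$ then lies in $R(G)$. The polar coefficients $K_{r,1}$ lie in $2R(G)$.

\subsection{A Sturm bound modulo 2}

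Let $d(N):=[\SL_2(\Z):\Gamma_0(N)]$, and put
\[
B(m,N):=\frac{(4m+11)\,d(N)}{12}-1.
\]

\begin{proposition}\label{sturm}
Let $\psi_1,\dots,\psi_k$ be admissible of level $N$, possibly with different characters, and let $C(D,r)$ be the sum of their reduced coefficients. If $C(D,r)\in\p$ whenever $-D\le B(m,N)$, then $C(D,r)\in\p$ for all $D$ and $r$.
\end{proposition}

\begin{proof}
Let $\phi$ be the reduction of $\sum C(D,r)q^{(r^2-D)/4m}y^r$ modulo $\p$. Suppose that $\phi\neq0$, and let $\Delta$ be the least value of $-D$ among its terms. We must show that $\Delta\le B(m,N)$.

Let $p>2m$ be prime. For $t=(\alpha,\beta)\in\frac1p\Z^2\setminus\Z^2$ put
\[
\psi_t(\tau):=e(m\alpha^2\tau+m\alpha\beta)\,\psi(\tau,\alpha\tau+\beta),\qquad w_t:=\|2m\alpha\|^2,
\]
where $\|\cdot\|$ is the distance to the nearest integer. For admissible $\psi$ this function is holomorphic on the upper half-plane. In weight one we have $\psi_t|\gamma=(\psi|\gamma)_{t\gamma}$, and changing $t$ modulo $\Z^2$ multiplies $\psi_t$ by a $p$-th root of unity independent of $\psi$ \cite[\S1]{EZ}.

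\smallskip\noindent{\it Growth at the cusps.}
For any matrix $\Omega'$, the function $(\mu_{\Omega'})_t$ is bounded as $\Im(\tau)\to\infty$. For $\alpha=0$ this follows from (\ref{mu}). Otherwise (\ref{mu2}) gives exponents $((r+2m\alpha)^2-s^2)/4m$ with $|r+2m\alpha|\ge|s|$. Since $(\theta_r)_t=O(q^{w_t/4m})$, condition (b) gives
\begin{equation}\label{growth}
(\psi_i|\gamma)_t=O\bigl(q^{(w_t-1)/4m}\bigr)\qquad\text{for all }\gamma\in\SL_2(\Z).
\end{equation}

\smallskip\noindent{\it Reduction modulo $\p$.}
By (\ref{mu}), the coefficients of $(\psi_i)_t$ are algebraic integers divided by a bounded power of $p$, and $\sum_i(\psi_i)_t$ reduces to $\phi_t$. The term $(D,r)$ of $\phi$ contributes to the exponent $((r+2m\alpha)^2-D)/4m$, which is at least $(\Delta+w_t)/4m$.

We claim that $\phi_t\ne0$ for all $t$ once $p$ is large. A term of least exponent has $|r+2m\alpha|\le m$, because $C(D,r)$ depends only on $r$ modulo $2m$. Two such terms satisfy $(r-r')\alpha\in\Z$ and $|r-r'|\le2m<p$. If $\alpha\notin\Z$ they therefore coincide, and there is no cancellation. If $\alpha=0$, we evaluate the leading $q$-coefficient of $\phi$, a fixed non-zero Laurent polynomial in $y$, at a primitive $p$-th root of unity. Roots of unity of different odd orders remain distinct modulo $\p$, so the value vanishes for only finitely many $p$. This proves the claim.

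\smallskip\noindent{\it Taking the product.}
Let $u\geq2$ be a power of $2$ divisible by the orders of the characters of the $\psi_i$. Let $t$ run over the $p^2-1$ non-zero classes modulo $\Z^2$, and put $\kappa:=\sum_t(1-w_t)/4m$. Choose a positive multiple $M$ of $p$ with $M\kappa\in\Z$. By (a) and (\ref{growth}),
\[
\Phi:=\eta^{24uM\kappa}\prod_t\Bigl(\sum_i(\psi_i)_t^u\Bigr)^M
\]
is a holomorphic modular form on $\Gamma_0(N)$ of weight $uM(p^2-1+12\kappa)$.

Modulo $\p$ we have $\sum_i(\psi_i)_t^u\equiv\phi_t^u$. So for large $p$ the reduction of $\Phi$ is non-zero, and its order is at least
\[
uM\Bigl(\kappa+\sum_t\frac{\Delta+w_t}{4m}\Bigr)=uM(p^2-1)\frac{\Delta+1}{4m}.
\]
Sturm's theorem \cite{Sturm} says that a form of weight $w$ on $\Gamma_0(N)$ with non-zero reduction has order at most $w\,d(N)/12$ modulo $\p$. Hence
\[
\frac{\Delta+1}{4m}\le\frac{d(N)}{12}\Bigl(1+\frac{12\kappa}{p^2-1}\Bigr).
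\]
As $p\to\infty$ the mean of $w_t$ tends to $\int_0^1\|x\|^2dx=\frac1{12}$, so $\kappa/(p^2-1)\to11/48m$. This gives $\Delta\le B(m,N)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The character $P_{r,D}$ is multiplicity-free, and $K_{r,D}$ is a true character for $r\in I^X$. It therefore suffices to prove that
\begin{equation}\label{goal}
K_{r,D}-P_{r,D}\in2R(G)\qquad(D<0).
\end{equation}
We split this into congruences indexed by the elements of odd order. Most of them follow from Proposition \ref{sturm}, and the rest from product formulas.

\subsection{Reduction to elements of odd order}

For $x\in G$ of odd order, let $Q_x$ be a Sylow $2$-subgroup of the centralizer of $x$. For $f\in R(G)$ and an irreducible character $\rho$ of $Q_x$, define the {\it component}
\[
f[x,\rho]:=\frac1{|Q_x|}\sum_{w\in Q_x}\overline{\rho(w)}f(xw).
\]

\begin{lemma}\label{brauer}
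The components of $f\in R(G)$ are algebraic integers. They all lie in $\p$ if and only if $f\in2R(G)$.
\end{lemma}

\begin{proof}
Write the restriction of $f$ to $\langle x\rangle\times Q_x$ as $\sum a_{\varepsilon,\rho}\,\varepsilon\otimes\rho$ with $a_{\varepsilon,\rho}\in\Z$. Then $f[x,\rho]=\sum_\varepsilon a_{\varepsilon,\rho}\varepsilon(x)$. This proves the first assertion and one implication.

Suppose that all components lie in $\p$. The group $Q_x$ lies in a Sylow $2$-subgroup of the centralizer of $x^k$, so $\sum_\varepsilon a_{\varepsilon,\rho}\varepsilon(x^k)\in\p$ for every $k$. As $x$ has odd order, Fourier inversion shows that every $a_{\varepsilon,\rho}$ is even. Thus the restriction of $f$ to any $2$-elementary subgroup is twice a virtual character.

By Brauer's theorem \cite[Theorem 18]{Serre}, an odd multiple of the trivial character is an integral combination of characters induced from $2$-elementary subgroups. Multiplying by $f$ shows that an odd multiple of $f$ lies in $2R(G)$. Hence so does $f$.
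\end{proof}

If $m>2$ and $X$ has a component of type A or $E_6$, then $G$ contains a central involution $\iota$, the class $2A$, which acts on $K_{r,D}$ and $P_{r,D}$ as $(-1)^{r+1}$. Components with $\rho(\iota)=\rho(1)$ then involve only odd $r$, and components with $\rho(\iota)=-\rho(1)$ involve only even $r$.

Moreover, if $Q_x=\langle\iota\rangle\times Q'$, then we may replace $Q_x$ by $Q'$ in testing (\ref{goal}). We do so whenever $Q_x=\langle\iota\rangle$. We also do so for $\ell=9$ and $x=1$, taking $Q'$ to be generated by an element of $2B$.

\subsection{Application of the Sturm bound}\label{generic}

Assume that $\ell\ne2$. Table \ref{tab:T} defines a combination $\T=(\T_g)$ of admissible functions with coefficients in $R(G)$. For lambencies not listed there we put $\T:=0$.

\begin{table}[ht]
\centering
\caption{The functions $\T$}\label{tab:T}
\smallskip
\begin{tabular}{ll}
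\toprule
$\ell$&$\T$\\
\midrule
$3$&$\delta_4\Theta^1_{11,1}-\delta_{25}\Theta^0_{11,1}+\delta_{16}(\Theta_{8,2}-\Theta_{32,4})+\delta_{22}\Theta_{32,4}+\delta_{20}\Theta_{20,2}$\\
&\qquad${}+(\chi_{18}+\pi_{20}+\pi_{22}-\pi_{25})\Psi_{3,1}$\\
$4$&$\delta_2\Theta^1_{7,3}-\delta_{15}\Theta^0_{7,3}+\delta_{13}\Theta_{12,2}+(\chi_{12}-\pi_{13}-\pi_{15})\Psi_{4,1}$\\
$5$&$\delta_8(\Theta_{4,4}-\Theta_{16,8})+\delta_{12}\Theta_{16,8}+(\delta_8-\delta_{10}+\delta_{12})\Theta_{36,12}+(\chi_{14}+\pi_8-\pi_{10})\Psi_{5,1}$\\
$6$&$\delta_6\Theta_{8,4}+(\chi_3-\chi_1-\chi_2+\chi_8-\pi_6)\Psi_{6,1}$\\
$6+3$&$\delta_{12}\Theta_{15,3}+(\delta_{12}+\chi_{14}-\chi_1-\chi_2-\chi_3-\chi_4)\Psi_{6,1}$\\
$7$&$\delta_2\Theta^1_{3,5}+\delta_6\Theta^0_{3,5}$\\
$8$&$\chi_5\Psi_{2,2}$\\
$9$&$\chi_4\Psi_{1,3}+(\chi_4+\chi_5-\chi_6)\Psi_{9,1}$\\
$10$&$\delta_3\Theta_{4,6}$\\
$12+4$&$\delta_6\Theta_{8,2}(\tau,2z)+(\chi_8-\pi_6)\Psi_{3,2}$, \quad where $\Theta_{8,2}$ has index $3$\\
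$13$&$\delta_3\Theta_{4,10}$\\
$16$&$\chi_2\Psi_{1,4}$\\
$18,\ 18+9$&$(\chi_1+\chi_2)\Psi_{2,3}$\\
$25$&$\chi_2\Psi_{1,5}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{diff}
Modulo $2R(G)$, the reduced coefficient $C(D,r)$ of $\psi-\T$ is $K_{r,D}-P_{r,D}$ for $D<0$, and is zero for $D\ge0$.
\end{lemma}

\begin{proof}
For $D<0$ we use $\delta_j\equiv\pi_j$ and the description of $\Theta_{n,b}$ modulo $2$. For the pairs $(n,b)$ in Table \ref{tab:T} with $\ell\neq12+4$, and for $r\in I^X$, the congruence $r^2\equiv-n\lambda^2\pmod{4m}$ is equivalent to $r\equiv\pm b\lambda\pmod{2m}$. For $\ell=12+4$ the odd coefficients of the theta series are those with $D=-32\lambda^2$, $3\nmid\lambda$ and $r\equiv\pm4,\pm8\pmod{24}$. Comparing with Table \ref{tab:P}, we see that the coefficients of $\T$ are congruent to the $P_{r,D}$.

For $D=1$ we have $K_{r,1}\in2R(G)$. For $D=0$, the part of $\psi$ is $\sum_r((\Omega_g)_{r,0}+K_{r,0}(g))\theta_r$. It is given by the last column of the table in \S2.1, together with the five characters $K_{r,0}$ in Appendix \ref{data}. The coefficients of the $\Psi_{n,k}$ in $\T$ are chosen to cancel it. For example, when $\ell=3$ it is $\chi_{18}\theta_0$, and the coefficient of $\theta_0$ in $\T$ is
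\[
-\delta_{25}+\delta_{22}+\delta_{20}+\chi_{18}+\pi_{20}+\pi_{22}-\pi_{25}\equiv\chi_{18}.
\]
The other cases are read off in the same way.
\end{proof}

Table \ref{tab:N} assigns a level $N$ to most of the classes $x$ of odd order. A level in brackets applies when $\rho(\iota)=-\rho(1)$. The third column gives the largest value of $\lfloor B(m,N)\rfloor$ that arises, separately for odd and even $r$ where this matters. The last column lists the components that are left for \S\ref{rest}.

\begin{table}[ht]
\centering
\caption{Levels and bounds}\label{tab:N}
\smallskip
\begin{tabular}{llll}
\toprule
$\ell$&$x:N$&bound on $-D$&left over\\
\midrule
$3$&$1A:32$,\ \ $3A:12$,\ \ $5A:20$,\ \ $11AB:11$&$91$&$3B$\\
$4$&$1A:32\,[4]$,\ \ $3A:12$,\ \ $7AB:7$&$107$ odd, $53$ even&\\
$5$&$1A:16$,\ \ $5A:5$&$61$&$3A$\\
$6$&$1A:8$,\ \ $3A:3$&$34$&\\
$6+3$&$1A:8$,\ \ $3B:6$,\ \ $5A:5$,\ \ $15AB:15$&$69$&$3A$, $3C$\\
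$7$&$3AB:3$&$12$&$1A$\\
$8$&$1A:8$&$42$&\\
$9$&$1A:2$,\ \ $3A:9$&$46$&\\
$10$&$1A:4$&$24$&\\
$10+5$&$1A:16$,\ \ $3A:3$&$101$&\\
$12+4$&$1A:32\,[8]$,\ \ $3A:3$&$235$ odd, $58$ even&\\
$13$&$1A:[4]$&$30$ even&$1A$, odd $r$\\
$14+7$&$1A:2$,\ \ $3A:9$&$66$&\\
$18+9$&$1A:2$&$19$&\\
$22+11$&$1A:4$&$48$&\\
$30+6,10,15$&$1A:2$,\ \ $3A:9$&$130$&\\
$12,\ 16,\ 18$&$1A:1$&$3,\ 5,\ 5$&\\
$25,\ 30+15,\ 46+23$&$1A:1$&$8,\ 9,\ 15$&\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{level}
For each entry $x:N$ of Table \ref{tab:N}, the component $(\psi-\T)[x,\rho]$ is a sum of admissible functions of level $N$ and of terms whose reduced coefficients lie in $\p$.
\end{lemma}

\begin{proof}
Lemma \ref{brauer} shows that $\psi[x,\rho]$ satisfies (c). It is a combination of the $\psi_{xw}$ with $w\in Q_x$. The tables of \cite[\S A.3]{DGO} show that $N_{xw}\mid N$, apart from two exceptions.

The first exception is the bracketed levels. There $\psi_w=\psi_{\iota w}$ for all $w\in Q_1\setminus\langle\iota\rangle$. These terms cancel, leaving only $\psi_1$ and $\psi_\iota$, whose levels divide $N$.

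The second is $\ell=3$ and $x\in5A$, where $N_{20AB}=80$. The class $20AB$ cancels in the same way if $\rho(\iota)=-\rho(1)$. Otherwise $\psi[x,\rho]=\frac14(\psi_{5A}+\psi_{10A})\pm\frac12\psi_{20AB}$, and by \cite[\S B.3.2]{DGO},
\[
\tfrac12\psi_{20AB}=-\frac{\eta(2\tau)^7\eta(5\tau)}{\eta(\tau)\eta(4\tau)^2\eta(10\tau)}\cdot\frac{\theta_1-\theta_{-1}}{S_{3,1}}.
\]
This has integer coefficients, and therefore so does $\frac14(\psi_{5A}+\psi_{10A})$. Since $\Pi_2$ has level $4$, the group $\Gamma_0(4)$ preserves the line spanned by $\theta_1-\theta_{-1}$. Hence $\psi_{20AB}$ transforms with a character under $\Gamma_0(20)$. This character is trivial on the subgroup $\Gamma_0(80)$ of index $4$, so it has $2$-power order. Both summands are thus admissible of level $20$.

Now consider $\T$. At $x\in 11AB$, $7AB$ and $3AB$, for $\ell=3$, $4$ and $7$ respectively, the terms in $\Theta^0_{n,b}$ and $\Theta^1_{n,b}$ combine to give $\pm\sqrt{-n}\,\Theta_{n,b}$, which has level $n=N$. For other $x$ their coefficients vanish on $xQ_x$. By the character tables, every other term of $\T$ either has level dividing $N$ or has a coefficient that vanishes on $xQ_x$, again with two exceptions. For $\ell=6+3$ and $x\in15AB$ the coefficient of $\Psi_{6,1}$ is $-3\pm\sqrt{-15}$. For $\ell=18$ and $x=1$ the coefficient of $\Psi_{2,3}$ is $2$. In both cases $Q_x$ is, or has been replaced by, the trivial group, and the coefficient is twice an algebraic integer.
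\end{proof}

Appendix \ref{data} lists every $K_{r,D}$ within the bounds of Table \ref{tab:N}, and (\ref{goal}) holds for each of those with $D<0$. By Lemmas \ref{diff} and \ref{level} and Proposition \ref{sturm}, we conclude that
\begin{equation}\label{comp}
(K_{r,D}-P_{r,D})[x,\rho]\in\p\qquad\text{for all $r$ and all $D<0$,}
\end{equation}
for every component covered by the second column of Table \ref{tab:N}.

\subsection{The remaining components}\label{rest}

We now prove (\ref{comp}) for the last column of Table \ref{tab:N}. In all these cases except $\ell=5$ with $r$ even, the relevant components of the $\delta_j$ vanish. There it suffices to show that the components of $K_{r,D}$ are even.

Put $f_k:=\prod_{n\ge1}(1-q^{kn})$. For a root of unity $a$, put
\[
T_a(y):=\prod_{n\ge1}(1-ayq^{n-1})(1-\bar ay^{-1}q^n).
\]
The product formulas below for $\ell=5,7,13$ are those of \cite[\S B.3]{DGO}, which come from the work of Duncan and O'Desky \cite{DO}, rewritten with the triple product identity. We expand them for small $\xi>0$. By (\ref{mu2}), the coefficient of $q^ny^r$ in $\psi_g$ is then $K_{r,D}(g)$ whenever $D=r^2-4mn<0$.

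\medskip\noindent{\it The case $\ell=3$, $x\in3B$.}
Here $Q_x$ is quaternion of order $8$, and $xw\in12A$ for $w\notin\langle\iota\rangle$. The components are $\frac14(H_{3B,1}-H_{12A,1})$, $\frac14(H_{3B,1}+3H_{12A,1})$ and $\frac12H_{3B,2}$.

Put $\varphi(q):=\sum_{n\in\Z}q^{n^2}$, $b:=f_1^3/f_3$ and $v_\pm:=\varphi(\pm q)\varphi(\pm q^3)$. The weight two forms of \cite[\S B.3.2]{DGO} are
\[
F_{3B}=-2b(2v_+-v_-),\qquad F_{6B}=-2bv_-,\qquad F_{12A}=-2b\,\varphi(q)\varphi(-q^3).
\]
The last two are identities between eta quotients. For the first, we check that $2v_+-v_-=\sum q^{i^2+ij+j^2}$ in weight $1$ and level $12$, and then compare both sides in weight $2$ and level $9$. Each comparison needs only the coefficients through $q^2$. It follows that
\[
H_{3B,1}=-\frac{2b\,\varphi(q)\varphi(q^3)}{S_{3,1}},\qquad H_{12A,1}=-\frac{2b\,\varphi(q)\varphi(-q^3)}{S_{3,1}},\qquad H_{3B,2}=-\frac{2b(v_+-v_-)}{S_{3,2}}.
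\]
The series $S_{3,1}$ and $\frac12S_{3,2}$ are integral with leading coefficient $1$, and $\varphi(q)\equiv\varphi(-q)\pmod4$. Hence $H_{12A,1}$ is even, $H_{3B,1}\equiv H_{12A,1}\pmod8$, and $H_{3B,2}\equiv0\pmod4$. So all three components are even.

\medskip\noindent{\it The case $\ell=6+3$.}
For $x\in3C$ we have $|Q_x|=2$. By \cite[\S B.3.6]{DGO} the components vanish for $r=3$. For $r=1$ they are
\[
-\frac{\eta(\tau)^2}{\eta(3\tau)}\mp\frac{\eta(2\tau)\eta(3\tau)}{\eta(6\tau)},
\]
which are even because $f_2\equiv f_1^2\pmod 2$.

For $x\in3A$, the group $Q_x$ is dihedral of order $8$, and we may take $Q_1=Q_x\times\Z/2\Z$. The same formulas give $H_{xw,1}=H_{w,1}$ and $H_{xw,3}=-\frac12H_{w,3}$ for $w\in Q_x$, and $H_{w,3}=0$ for $w\in Q_1\setminus Q_x$. Thus
\[
K_{1,D}[x,\rho]=K_{1,D}[1,\rho\otimes1]+K_{1,D}[1,\rho\otimes\sgn],\qquad K_{3,D}[x,\rho]=-K_{3,D}[1,\rho\otimes1].
\]
The right-hand sides lie in $\p$ by \S\ref{generic}.

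\medskip\noindent{\it The case $\ell=7$, $x=1$.}
Here $Q_1$ is quaternion of order $8$. If $w\in Q_1$ has eigenvalues $a$ and $\bar a$ in the two-dimensional irreducible representation $V$, then
\[
\psi_w=\frac{2y^{-1}f_1^2\,T_1(y^4)}{T_a(y)T_{\bar a}(y)}.
\]
The coefficients of $1/(T_aT_{\bar a})$ are sums of products of characters of symmetric powers of $V$. So the restriction of $K_{r,D}$ to $Q_1$ lies in $2R(Q_1)$.

\medskip\noindent{\it The cases $\ell=13$, $x=1$ and $\ell=5$, $x\in3A$, for odd $r$.}
In both cases $Q_x=\langle w\rangle$ has order $4$, and the components are $\frac12(H_{x,r}\pm H_{xw,r})$. With $\omega:=e(1/3)$, put
\[
W_a:=\frac{y^{-1}f_1^2\,T_{a^2}(y^6)}{T_a(y)T_a(y^3)}\quad(\ell=13),\qquad
W_a:=\frac{y^{-1}f_1^2\,T_{a^2}(y^2)T_a(y^3)}{T_a(y)T_{\bar a\omega}(y)T_{\bar a\omega^2}(y)}\quad(\ell=5).
\]
Then $\psi_x=2W_1$ and $\psi_{xw}=W_i+W_{-i}$. The series $W_i$ has coefficients in $\Z[i]$, and its complex conjugate is $W_{-i}(y)=-W_i(-y)$. So for odd $r$ the coefficient of $y^r$ in $W_i$ is real, and is half the corresponding coefficient of $\psi_{xw}$. As $W_i\equiv W_1\pmod{1+i}$, we obtain $\frac12H_{xw,r}\equiv\frac12H_{x,r}\pmod2$, as required.

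\medskip\noindent{\it The case $\ell=5$, $x\in3A$, for even $r$.}
The component of $K_{r,D}$ is $\frac12K_{r,D}(x)$. Each of $\delta_8$, $\delta_{10}$ and $\delta_{12}$ has component $\pm1$. By Table \ref{tab:P} we must therefore show that $\frac12K_{r,D}(x)$ is odd exactly when $D=-4\lambda^2$ with $3\nmid\lambda$.

Three applications of the triple product identity give
\begin{align*}
W_1&=y^{-1}f_1^2\,T_1(y^2)\prod_{3\nmid n}(1-y^3q^n)(1-y^{-3}q^n)\\
&\equiv\frac{f_1}{f_3^2}\sum_{u\text{ odd}}\ \sum_{a,b\in\Z}y^{u+3(a-b)}q^{(u^2-1)/8+(3a^2-a+3b^2-b)/2}\pmod 2.
\end{align*}
Even powers of $y$ come from odd $t:=a-b$. For fixed odd $t$, the sum of $q^{(3a^2-a+3b^2-b)/2}$ is
\[
q^{(3t^2+1)/4}\sum_{n\in\Z}q^{3n^2+2n}\equiv q^{(3t^2+1)/4}f_3^3/f_1\pmod2.
\]
With $r=u+3t$ and $j=u-2t$ we have $u^2/8+3t^2/4=r^2/20+3j^2/40$. Hence
\[
\tfrac12H_{3A,r}\equiv\eta(3\tau)\sum_{j\equiv r+5\ (10)}q^{3j^2/40}\pmod2.
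\]

Put $v:=q^3$, and let $k=1$ if $r=4$ and $k=3$ if $r=2$. We use the usual notation $(a_1,\dots,a_s;v)_\infty$ for infinite products. By the triple product identity and $(1-c)^2\equiv1-c^2$, the right-hand side is congruent to $v^{1/24+k^2/40}$ times
\[
(v;v)_\infty\,(v^{(5-k)/2},v^{(5+k)/2},v^5;v^5)_\infty\equiv(v^k,v^{10-k},v^{10};v^{10})_\infty\,(v^{10-2k},v^{10+2k};v^{20})_\infty.
\]
By the quintuple product identity, the last product equals $\sum_{n\in\Z}\bigl(v^{15n^2+(5-3k)n}-v^{15n^2+(5+3k)n+k}\bigr)$. Therefore $\frac12H_{3A,r}\equiv\sum q^{\lambda^2/5}$. The sum is over $\lambda>0$ with $\lambda\equiv\pm1,\pm4\pmod{15}$ if $r=4$, and with $\lambda\equiv\pm2,\pm7\pmod{15}$ if $r=2$. This is the required statement.

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For $\ell\ne2$ we have established (\ref{comp}) for all components, so (\ref{goal}) follows from Lemma \ref{brauer}.

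Let $\ell=2$. By Theorem B of \cite{Gannon}, each $K_{1,D}$ with $D<0$ is a sum of characters $\chi+\bar\chi$ with $\chi$ irreducible. So modulo $2R(G)$ it equals $\sum a_j\pi_j$, with $j\in\{3,5,10,12,15\}$ and $a_j\in\Z$. Writing $K=K_{1,D}$, the character table gives the following congruences modulo $2$:
\begin{gather*}
K(15A)\equiv a_5,\qquad K(23A)\equiv a_{10},\qquad K(7A)\equiv a_3+a_{12},\\
K(21A)\equiv a_3+a_{12}+a_{15},\qquad\tfrac12\bigl(K(7A)+K(14A)\bigr)\equiv a_{12}+a_{15}.
\end{gather*}
By Theorem 1.2 of \cite{CHM} and its proof, the trace of an element of order $n\in\{7,15,23\}$ is odd exactly when $D=-n\lambda^2$. Likewise $K(21A)$ is odd exactly when $D=-7\lambda^2$ with $3\nmid\lambda$.

It remains to evaluate the fifth expression. The function $\frac12(\psi_{7A}+\psi_{14A})$ is a component of $\psi$, so it is admissible of level $14$, and its matrix is $2I$. Its finite part is
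\[
\tfrac12(H_{7A,1}+H_{14A,1})=-2q^{-1/8}+0q^{7/8}+0q^{15/8}+0q^{23/8}+2q^{31/8}+\cdots.
\]
Since $B(2,14)=37$, Proposition \ref{sturm} shows that all its coefficients are even. Hence $a_{12}\equiv a_{15}$, and solving the five congruences gives the first three rows of Table \ref{tab:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
The character $P_{r,D}$ is multiplicity-free. It is non-zero exactly when $D=-n\lambda^2$ for some $n$ attached to $X$, and it is then a sum of dual pairs of type $n$. Both conjectures now follow from Theorem \ref{main}. Finally, $K_{r,D}$ and $P_{r,D}$ are real-valued, so $L_{r,D}$ is self-dual. Adding to $L_{r,D}$ one member of each pair in $P_{r,D}$ gives a module $L'$ with $K_{r,D}\simeq L'\oplus(L')^*$.
\end{proof}

\appendix
\section{The First Homogeneous Subspaces}\label{data}

Here we list $K_{r,D}$ for all $r\in I^X$ and all $D\le0$ with $D\equiv r^2\pmod{4m}$ that lie within the bounds of Table \ref{tab:N}. Each entry has the form $(r,-D)$: $K_{r,D}$. There are no such pairs for $\ell=12$, $18+9$ and $30+15$.

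The entries come from the first coefficients of the $H_g$ and the orthogonality relations. Longer tables of coefficients and decompositions are in Appendices C and D of \cite{MUM}, revised for $\ell=9$ in \cite{CDH}. A few of the closed formulas in \cite[\S B.3]{DGO} contain misprints, and the series meant are always those of \cite{MUM,CDH}. For example, $\psi^{(5/2)}_{4A}$ lacks a factor $\theta_2(\tau,z)^{-1}$. For $\ell=12+4$, one should read $\eta(2\tau)^8/\eta(4\tau)^4$ for $\eta(2\tau)^8/\eta(\tau)^4$, and $4F_{8AB,5}$ for $12F_{8AB,5}$.

\begin{flushleft}
\begin{description}
\item[$\ell=3$.]
\kk{1}{11}$\pi_4$;\quad
\kk{1}{23}$2\chi_9$;\quad
\kk{1}{35}$2\chi_{14}$;\quad
\kk{1}{47}$2(\chi_{10}+\chi_{12}+\chi_{15})$;\\
\kk{1}{59}$2(\chi_6+\chi_7+\chi_{11}+\chi_{12}+\chi_{13}+\chi_{14}+\chi_{15})$;\\
\kk{1}{71}$2(\chi_3+\chi_8+\chi_9+\chi_{10}+\chi_{11}+\chi_{12}+2\chi_{13}+2\chi_{14}+3\chi_{15})$;\\
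\kk{1}{83}$2(\pi_4+2\chi_6+2\chi_7+\chi_8+\chi_9+\chi_{10}+2\chi_{11}+3\chi_{12}+3\chi_{13}+4\chi_{14}+5\chi_{15})$;\\
\kk{2}{8}$\pi_{16}$;\quad
\kk{2}{20}$\pi_{20}$;\quad
\kk{2}{32}$\pi_{22}$;\quad
\kk{2}{44}$\pi_{25}+2\chi_{24}$;\\
\kk{2}{56}$2(\chi_{19}+\pi_{22}+\pi_{25})$;\quad
\kk{2}{68}$2(\chi_{18}+\pi_{20}+\pi_{22}+2\chi_{24}+2\pi_{25})$;\\
\kk{2}{80}$\pi_{20}+2(\pi_{16}+3\pi_{22}+2\chi_{24}+4\pi_{25})$.

\item[$\ell=4$.]
\kk{1}{15}$2\chi_7$;\quad
\kk{1}{31}$2\chi_{11}$;\quad
\kk{1}{47}$2(\chi_6+\chi_9+\chi_{10})$;\\
\kk{1}{63}$\pi_2+2(\chi_5+\chi_8+\chi_9+\chi_{10}+2\chi_{11})$;\\
\kk{1}{79}$2(\chi_4+\chi_5+\chi_6+2\chi_7+2\chi_9+3\chi_{10}+2\chi_{11})$;\\
\kk{1}{95}$2(\pi_2+\chi_4+\chi_5+2\chi_6+\chi_7+2\chi_8+3\chi_9+4\chi_{10}+6\chi_{11})$;\\
\kk{2}{12}$\pi_{13}$;\quad
\kk{2}{28}$\pi_{15}$;\quad
\kk{2}{44}$2(\chi_{12}+\pi_{15})$;\\
\kk{3}{7}$\pi_2$;\quad
\kk{3}{23}$2\chi_9$;\quad
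\kk{3}{39}$2(\chi_5+\chi_{10})$;\quad
\kk{3}{55}$2(\chi_4+\chi_8+\chi_9+\chi_{10}+\chi_{11})$;\\
\kk{3}{71}$2(\pi_2+\chi_5+\chi_6+\chi_9+2\chi_{10}+2\chi_{11})$;\\
\kk{3}{87}$2(\chi_1+\chi_4+\chi_5+\chi_6+2\chi_7+2\chi_8+3\chi_9+3\chi_{10}+4\chi_{11})$;\\
\kk{3}{103}$2(\pi_2+\chi_4+3\chi_5+3\chi_6+2\chi_7+\chi_8+3\chi_9+7\chi_{10}+6\chi_{11})$.

\item[$\ell=5$.]
\kk{1}{19}$2\chi_3$;\quad
\kk{1}{39}$2(\chi_4+\chi_6)$;\quad
\kk{1}{59}$2(\chi_3+\chi_5+\chi_6+\chi_7)$;\\
\kk{2}{16}$\pi_{12}$;\quad
\kk{2}{36}$\pi_{10}+\pi_{12}+2\chi_{14}$;\quad
\kk{2}{56}$2(\pi_8+\pi_{10}+\pi_{12}+\chi_{14})$;\\
\kk{3}{11}$2\chi_4$;\quad
\kk{3}{31}$2(\chi_5+\chi_7)$;\quad
\kk{3}{51}$2(\chi_3+\chi_4+\chi_5+\chi_6+\chi_7)$;\\
\kk{4}{4}$\pi_8$;\quad
\kk{4}{24}$2\chi_{14}$;\quad
\kk{4}{44}$2\pi_{12}$.

\item[$\ell=6$.]
\kk{1}{23}$2\chi_3$;\quad
\kk{2}{20}$2\chi_8$;\quad
\kk{3}{15}$2\chi_4$;\quad
\kk{4}{8}$\pi_6$;\quad
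\kk{4}{32}$\pi_6+2\chi_8$;\quad
\kk{5}{23}$2\chi_5$.

\item[$\ell=6+3$.]
\kk{1}{23}$2\chi_5$;\quad
\kk{1}{47}$2\chi_{10}$;\quad
\kk{3}{15}$\pi_{12}$;\quad
\kk{3}{39}$2\chi_{15}$;\quad
\kk{3}{63}$2\chi_{16}$.

\item[$\ell=7$.]
\kk{4}{12}$\pi_6$;\quad
\kk{5}{3}$\pi_2$.

\item[$\ell=8$.]
\kk{1}{31}$2\chi_2$;\quad
\kk{2}{28}$2\chi_5$;\quad
\kk{3}{23}$2(\chi_3+\chi_4)$;\quad
\kk{4}{16}$2\chi_5$;\quad
\kk{5}{7}$2\chi_2$;\\
\kk{5}{39}$2(\chi_1+\chi_2+\chi_3+\chi_4)$;\quad
\kk{6}{28}$2\chi_5$;\quad
\kk{7}{15}$2\chi_1$.

\item[$\ell=9$.]
\kk{1}{35}$0$;\quad
\kk{2}{32}$2\chi_6$;\quad
\kk{3}{27}$2\chi_3$;\quad
\kk{4}{20}$2\chi_4$;\quad
\kk{5}{11}$2\chi_3$;\quad
\kk{6}{0}$\chi_4$;\\
\kk{6}{36}$2(\chi_5+\chi_6)$;\quad
\kk{7}{23}$2\chi_2$;\quad
\kk{8}{8}$2\chi_5$;\quad
\kk{8}{44}$2\chi_4$.

\item[$\ell=10$.]
\kk{4}{24}$2\pi_3$;\quad
\kk{5}{15}$2\chi_1$;\quad
\kk{6}{4}$\pi_3$;\quad
\kk{8}{16}$\pi_3$.

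\item[$\ell=10+5$.]
\kk{1}{39}$2\chi_1$;\quad
\kk{1}{79}$2\chi_5$;\quad
\kk{3}{31}$2\chi_5$;\quad
\kk{3}{71}$2(\chi_3+\chi_4)$;\\
\kk{5}{15}$2\chi_3$;\quad
\kk{5}{55}$2(\chi_4+\chi_5)$;\quad
\kk{5}{95}$2(\chi_1+\chi_2+\chi_4+\chi_5)$.

\item[$\ell=12+4$.]
\kk{1}{47}$2\chi_3$;\quad
\kk{1}{95}$2\chi_4$;\quad
\kk{1}{143}$2(\chi_3+\chi_5)$;\quad
\kk{1}{191}$2(\chi_4+\chi_5)$;\\
\kk{4}{32}$\pi_6$;\quad
\kk{5}{23}$2\chi_2$;\quad
\kk{5}{71}$2\chi_5$;\quad
\kk{5}{119}$2\chi_4$;\\
\kk{5}{167}$2(\chi_1+\chi_4+\chi_5)$;\quad
\kk{5}{215}$2(\chi_2+\chi_3+\chi_4)$.

\item[$\ell=13$.]
\kk{6}{16}$\pi_3$;\quad
\kk{10}{4}$\pi_3$;\quad
\kk{12}{12}$0$.

\item[$\ell=14+7$.]
\kk{1}{55}$2\chi_1$;\quad
\kk{3}{47}$2\chi_2$;\quad
\kk{5}{31}$2\chi_3$;\quad
\kk{7}{7}$2\chi_2$;\quad
\kk{7}{63}$2(\chi_1+\chi_3)$.

\item[$\ell=16$.] \kk{8}{0}$\chi_2$.

\item[$\ell=18$.] \kk{12}{0}$\chi_2$.

\item[$\ell=22+11$.]
\kk{7}{39}$2\chi_2$;\quad
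\kk{9}{7}$2\chi_1$.

\item[$\ell=25$.]
\kk{10}{0}$\chi_2$;\quad
\kk{14}{4}$2\chi_2$;\quad
\kk{20}{0}$\chi_2$.

\item[$\ell=30+6,10,15$.]
\kk{1}{119}$2\chi_1$;\quad
\kk{7}{71}$2\chi_2$.

\item[$\ell=46+23$.]
\kk{13}{15}$2\chi_1$;\quad
\kk{19}{7}$2\chi_1$.
\end{description}
\end{flushleft}

\end{document}
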